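# Polynomial Growth and the Commutation Relations of Quantum Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

The relations $[X_i^+,X_j^-]=\delta_{ij}\phi_i$ are studied with arbitrary functions $\phi_i$ of the weight. No Cartan matrix, selection rules or co-product are assumed. For non-nilpotent generators we find all $\phi_i$ for which the algebra of raising operators has polynomial growth. In every connected case of rank at least two they are trigonometric or linear, up to exponential factors. The solutions are the quantum and classical algebras of all finite types, $osp(1|2l)$, and two explicit series of degenerate forms.

## 1 Introduction

In Ref. [1] Leznov considered the relations $[X_i^+,X_j^-]=\delta_{ij}\varphi_i(h_i)$ of type $A_n$, leaving the functions $\varphi_i$ undetermined. He substituted difference operators obeying the Gel'fand–Tsetlin selection rules. For $n=1$ the function stayed arbitrary, while for $n\ge2$ consistency led to the trigonometric form. The quantum algebra thus appeared without any use of a co-product.

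We show that this rigidity depends neither on the selection rules nor on the type $A_n$. It follows from a bound on the size of the algebra, and so does the existence of a Cartan matrix.

Let $I=\{1,\dots,n\}$ and $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$, and let $\phi_i:Q\to\mathbb C$ be arbitrary functions. A representation is a space $V=\bigoplus_{\lambda\in Q}V_\lambda$ with operators such that
$$
X_i^\pm V_\lambda\subset V_{\lambda\pm\alpha_i},\qquad [X_i^+,X_j^-]=\delta_{ij}\phi_i(\lambda)\ \text{ on }V_\lambda. \tag{1}
$$
The relations of [1], on any coset of the root lattice, are a special case.

In Section 2 we attach to (1) the smallest possible algebra $N$ of raising operators, with generators $x_i$. For the usual functions it is $U(\mathfrak n_+)$ or $U_q(\mathfrak n_+)$. It has *polynomial growth* if the dimension of its part of total degree $d$ is bounded by a polynomial in $d$. This is necessary for any Poincaré–Birkhoff–Witt theorem with finitely many root vectors.

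We call $\phi$ *non-nilpotent* if no sum $\sum_{s=0}^{k-1}\phi_i(\lambda+s\alpha_i)$, $k\ge1$, vanishes identically in $\lambda$. Two indices $i\ne j$ are *linked* unless there is a constant $p$ such that, for all $\lambda$,
$$\phi_i(\lambda+\alpha_j)=p\,\phi_i(\lambda),\qquad \phi_j(\lambda+\alpha_i)=p^{-1}\phi_j(\lambda).$$
We call $\phi$ *connected* if the graph of links is connected.

Two families of functions will appear. Let $A=(a_{ij})$ be a generalized Cartan matrix. Define additive functions $h_i$ by $h_i(\alpha_j)=a_{ij}$, and put $s_i\lambda=\lambda-h_i(\lambda)\alpha_i$. Let $\chi:Q\times Q\to\mathbb C^\times$ be a bicharacter, $\chi_{ij}=\chi(\alpha_i,\alpha_j)$, and let $(b_i,c_i)\neq(0,0)$ be pairs of constants. The *trigonometric* family is
$$
\phi_i(\lambda)=b_i\,\chi(\alpha_i,\lambda)+c_i\,\chi(\lambda,\alpha_i)^{-1},\qquad \chi_{ij}\chi_{ji}=\chi_{ii}^{a_{ij}}, \tag{2}
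$$
where no $\chi_{ii}$ is a root of unity. The *linear* family is
$$
\phi_i(\lambda)=\chi(\alpha_i,\lambda)\,\big(b_ih_i(\lambda)+c_i\big),\qquad \chi_{ij}\chi_{ji}=1\ \text{ for all } i,j. \tag{3}
$$
In (3) an index with $\chi_{ii}=-1$ is called *odd*. For an odd index we require that $b_i\ne0$ and that all $a_{ij}$ be even.

Put $I_b=\{i:b_i\ne0\}$ and $I_c=\{i:c_i\ne0\}$. We write $A_S$ for the principal submatrix on $S\subset I$, which may be decomposable or empty.

**Theorem.** *Let $n\ge2$, and let $\phi$ be connected and non-nilpotent. Then $N$ has polynomial growth if and only if one of the following holds.*

1. *$\phi$ has the form (2), with $A_{I_b}$ and $A_{I_c}$ of finite type. The Hilbert series of $N$ is then $\prod_\alpha(1-e^\alpha)^{-1}$, where $\alpha$ runs over the union of the two systems of positive roots.*
2. *$\phi$ has the form (3), with $A_{I_b}$ of finite type. The Hilbert series of $N$ is then that of $U(\mathfrak n_+)$, where $\mathfrak n_+$ is the positive part of the finite-dimensional Lie superalgebra (14).*

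Earlier classifications by growth assume the form of the functions. The linear case belongs to Kac's theory of contragredient algebras [2, 3]. If each $\phi_i$ is one exponential, then $N$ is a Nichols algebra of diagonal type. That case was settled for generic parameters in [4, 5, 6], and in general in [7]. Arbitrary polynomials were studied in rank one by Smith [8]. In higher rank they occur among the braided doubles of Bazlov and Berenstein [9], where the relations are described only implicitly, as kernels.

We take from [9] the minimal algebra and its embedding in a Nichols algebra. The estimate of Section 3.2 extends a lemma of Rosso [4] to $N$, which need not have a co-product of its own.

Section 2 defines $N$ and treats rank one. Section 3 contains the calculations for two simple roots. Section 4 proves the theorem in arbitrary rank. Section 5 discusses the result and its hypotheses. An auxiliary statement is proved in Appendix I.

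## 2 The raising operators and the case of rank one

Let $T$ be the free algebra on $x_1,\dots,x_n$, with $\deg x_i=\alpha_i$. Put
$$
\partial_{i,\lambda}(x_{i_1}\cdots x_{i_d})=\sum_{s:\,i_s=i}\phi_i(\lambda+\alpha_{i_{s+1}}+\dots+\alpha_{i_d})\;x_{i_1}\cdots\widehat{x_{i_s}}\cdots x_{i_d}. \tag{4}
$$
In every representation, $[u(X^+),X_i^-]=(\partial_{i,\lambda}u)(X^+)$ on $V_\lambda$.

Let $J$ be the largest graded subspace of $T$ which lies in positive degrees and is stable under all the operators (4). It is an ideal, because
$$\partial_{i,\lambda}(uv)=u\,\partial_{i,\lambda}v+(\partial_{i,\lambda+\deg v}u)\,v .$$
We define $N=T/J$. For each $\lambda$, the formulas
$$
X_i^+u=x_iu,\qquad X_i^-u=-\partial_{i,\lambda}u \tag{5}
$$
give a representation on $N$, in which $u$ has weight $\lambda+\deg u$.

The algebra $N$ has the following *minimality property*. Suppose that for each $\lambda\in Q$ some representation contains a vector $v_\lambda\ne0$ of weight $\lambda$ which is killed by all $X_i^-$. Suppose that the annihilator of $v_\lambda$ in $T$ does not depend on $\lambda$. Then this annihilator lies in $J$. Indeed, it is graded, and it is stable under (4) since
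$$X_i^-u(X^+)v_\lambda=-(\partial_{i,\lambda}u)(X^+)v_\lambda .$$
Applied to Verma modules, this shows that the positive part of any graded algebra with the relations (1) and a triangular decomposition maps onto $N$.

Let the group algebra $\mathbb C[Q]$ act on functions by $(e^\beta f)(\lambda)=f(\lambda+\beta)$, and put
$$R_i=\mathbb C[Q]/\operatorname{Ann}\phi_i .$$
An identity in $R_i$ is the same as a linear difference equation for $\phi_i$ with constant coefficients. Replacing the coefficient in (4) by $e^{\alpha_{i_{s+1}}+\dots+\alpha_{i_d}}\in R_i$ defines a map $\partial_i:T\to T\otimes R_i$. The functionals $r\mapsto(r\phi_i)(\lambda)$ separate the points of $R_i$. Hence a homogeneous $u$ of positive degree lies in $J$ if and only if $\partial_iu\in J\otimes R_i$ for all $i$.

For a fixed $i$ we write $q=e^{\alpha_i}\in R_i$ and $[k]=1+q+\dots+q^{k-1}$. Then $\partial_ix_i^k=x_i^{k-1}\otimes[k]$. So non-nilpotence means that $[k]\ne0$ for all $k\ge1$, or equivalently that no power of $x_i$ vanishes in $N$. It is assumed below, except in Sections 3.1 and 5.

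For $n=1$ we obtain $N=\mathbb C[x_1]$, with no further condition on the function. This agrees with [1, 8].

## 3 The case of two simple roots

### 3.1 Finite-dimensional representations

We begin in the setting of [1], where the mechanism is easy to see. For finite-dimensional representations, only the number of Gel'fand–Tsetlin patterns of each weight is needed.

Let $\mathfrak g$ be simple, simply laced and of rank at least two, with fundamental weights $\varpi_i$. Let $\varphi_i:\mathbb Z\to\mathbb C$ be arbitrary. *Suppose that, for all $i$ and $k\ge1$, the relations $[X_i^+,X_j^-]=\delta_{ij}\varphi_i(h_i)$ have an irreducible representation with the weight multiplicities of the simple $\mathfrak g$-module of highest weight $k\varpi_i$. Then*
$$\varphi_i(h)=\varphi_i(1)\,\frac{\sinh\eta h}{\sinh\eta}$$
*with a common $\eta$, the quotient being read as a limit if $\sinh\eta=0$.*

To prove this, write $E_i=X_i^+$ and $F_i=X_i^-$, and let $v$ be the highest vector. From $F_i^kv\ne0=F_i^{k+1}v$ we get
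$$\varphi_i(k)+\varphi_i(k-2)+\dots+\varphi_i(-k)=0 .$$
Also $\varphi_j(0)=0$ for $j\ne i$, since $F_jv=0$. So all the functions are odd. Irreducibility gives $E_iF_iv\ne0$, that is, $\varphi_i(k)\ne0$.

Let $j$ be adjacent to $i$, and let $k\ge2$. The vectors $u_1=F_iF_jF_iv$ and $u_2=F_jF_i^2v$ lie in a weight space of dimension one, and
$$
\begin{aligned}
E_iu_1&=\varphi_i(k-1)\,F_jF_iv, & E_iu_2&=(\varphi_i(k)+\varphi_i(k-2))\,F_jF_iv,\\
E_ju_1&=\varphi_j(1)\,F_i^2v, & E_ju_2&=\varphi_j(2)\,F_i^2v .
\end{aligned}
$$
The vectors $F_jF_iv$ and $F_i^2v$ span nonzero weight spaces. Therefore
$$\varphi_i(k)+\varphi_i(k-2)=\frac{\varphi_j(2)}{\varphi_j(1)}\,\varphi_i(k-1).$$
Taking $k=2$ shows that the ratio on the right is the same for all indices. We call it $2\cosh\eta$ and solve the recurrence, which gives the assertion.

Thus a relation linear in one generator produces a difference equation. We now return to arbitrary functions on $Q$.

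### 3.2 Existence of a relation

*If $N$ has polynomial growth and $i\ne j$, then $J$ contains a nonzero element of some degree $a\alpha_i+\alpha_j$.*

Put $Y=\bigoplus_lR_l$, with $R_l$ in degree $\alpha_l$. Let $\beta\in Q$ act on $Y$ by $y\mapsto y^\beta=e^\beta y$. Let $B$ be the Nichols algebra of the braiding $y\otimes y'\mapsto y'\otimes y^{\deg y'}$. We use only its basic properties [10]:

- $B$ is a graded algebra generated by $Y$, and $Q$ acts on it by automorphisms.
- There is a coassociative homomorphism $\Delta:B\to B\otimes B$ with $\Delta y=y\otimes1+1\otimes y$ for $y\in Y$. The product on $B\otimes B$ is $(u\otimes v)(u'\otimes v')=uu'\otimes v^{\deg u'}v'$.
- The components $\partial_l:B\to B\otimes R_l$ of $\Delta$ have common kernel $\mathbb C$.

On words in the elements $x_l=1\in R_l$, these $\partial_l$ are given by the formula of Section 2. By induction on the degree, the subalgebra generated by the $x_l$ is therefore $N$. The rule of multiplication gives
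$$\Delta N\subset N\otimes B. \tag{6}$$

Write $x=x_i$ and $y=x_j$. If $x^ay\in BR_i$ for some $a$, then the required relation exists by Appendix I. Otherwise, for each $a\ge0$ choose a functional $f_a$, supported in degree $a\alpha_i+\alpha_j$, with $f_a(BR_i)=0$ and $f_a(x^ay)=1$. For sequences $a_1<\dots<a_l$ and $a'_1<\dots<a'_l$ consider the number
$$
(f_{a'_1}\otimes\dots\otimes f_{a'_l})\,\Delta^{(l)}(x^{a_1}y\,x^{a_2}y\cdots x^{a_l}y), \tag{7}
$$
where $\Delta^{(l)}:B\to B^{\otimes l}$ is the iterated co-product.

This co-product is a sum over the distributions of the letters among the $l$ factors. A letter is acted on by the total degree of the later letters which go to earlier factors. A distribution contributes to (7) only if the $k$-th factor receives $a_k'$ letters $x$ followed by one $y$, for every $k$.

The letters $x$ which accompany the first $k$ letters $y$ of the word all precede the $k$-th $y$. Hence (7) vanishes unless
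$$a_1'+\dots+a_k'\le a_1+\dots+a_k\quad\text{for all }k.$$
If the two sequences coincide, induction on $k$ shows that the block $x^{a_k}y$ must go to the $k$-th factor. Then (7) equals $1$.

So the matrix (7) is unitriangular, and these words are linearly independent. The dimension of $N$ in total degree $d$ is then at least the number of partitions of $d$ into distinct parts. This contradicts polynomial growth.

### 3.3 The system in finite differences

In Sections 3.3, 3.4 and 4.1 we do not use growth. We assume only that $n\ge2$, that $\phi$ is connected and non-nilpotent, and that a relation as in Section 3.2 exists for every ordered pair $i\ne j$.

Take such a relation of least degree,
$$u=\sum_{k=0}^{m+1}g_k\,x^{m+1-k}y\,x^k\in J,\qquad g(z)=\sum_kg_kz^k .$$
Here $m\ge0$, because $y\notin J$. Define $a_{ij}=-m$ and $a_{ii}=2$. Put $p=e^{\alpha_j}\in R_i$ and $r=e^{\alpha_i}\in R_j$.

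The words of degree $m\alpha_i+\alpha_j$ are independent in $N$, and $x^{m+1}\ne0$. So the condition $u\in J$ is equivalent to
$$
g_k[k]+g_{k-1}\,pq^{k-1}[m+2-k]=0\ \text{ in }R_i\quad(1\le k\le m+1), \tag{8}
$$
$$
g(r)=0\ \text{ in }R_j. \tag{9}
$$
By (8) and non-nilpotence, $g_k=0$ if and only if $g_{k-1}=0$. Hence all $g_k$ are nonzero, and we take $g_0=1$. For $m=0$ the two equations say exactly that $i$ and $j$ are not linked. Thus $A$ is a generalized Cartan matrix, and its graph is the graph of links.

Put $\gamma_k=-g_k/g_{k-1}$ and $\gamma_{m+2}=0$. The cases $k=1$ and $k=m+1$ of (8) give
$$
p\,[m+1]=\gamma_1,\qquad p^2q^m=\gamma_1\gamma_{m+1}. \tag{10}
$$
Since $q^{k-1}[m+2-k]=[m+1]-[k-1]$, the system (8) becomes
$$\gamma_k[k]+p\,[k-1]=\gamma_1,\qquad 1\le k\le m+2 .$$
For a linked pair we may take $k=2$ and $k=3$. This gives
$$
p=\gamma_1-\gamma_2(1+q),\qquad (\gamma_3-\gamma_2)(1+q+q^2)+(\gamma_1-\gamma_2)\,q=0. \tag{11}
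$$
If $\gamma_3=\gamma_2$, then $\gamma_1=\gamma_2$ and $p=-\gamma_1q$. In that case (10) gives $[m+2]=0$, which is excluded. Hence $q+q^{-1}$ is a scalar.

Every index has at least one link, so $\mathbb C+\mathbb Cq$ is a subalgebra of $R_i$. It contains every $e^{\alpha_j}$, by (11) for linked $j$ and by (10) for the others. Being finite-dimensional, it also contains their inverses. Therefore
$$R_i=\mathbb C+\mathbb Cq .$$
In other words, *the translates of $\phi_i$ span a space of dimension at most two.* Non-nilpotence leaves three kinds of indices:

- **(Q)** $R_i$ is $\mathbb C$ or $\mathbb C\oplus\mathbb C$, and the eigenvalues of $q$ are not roots of unity.
- **(H)** $R_i=\mathbb C$ and $q=1$.
- **(D)** $R_i=\mathbb C[\epsilon]/(\epsilon^2)$ and $q=\pm(1+2\epsilon)$.

We regard a homomorphism $\xi:R_i\to\mathbb C$ as a character of $Q$, and call it a character of $R_i$. Recall that $\phi_i(\lambda)=(e^\lambda\phi_i)(0)$ is a linear functional of $e^\lambda\in R_i$.

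In case (Q) with two characters, their values at $\alpha_i$ are mutually inverse. The first equation of (10) then shows that they are $\xi$ and $\xi s_i$. So in case (Q) the function $\phi_i$ is always a combination of $\xi$ and $\xi s_i$.

In case (D), the second equation of (10) gives $e^\lambda=\xi(\lambda)(1+h_i(\lambda)\epsilon)$. Hence $\phi_i=\xi\cdot(b_ih_i+c_i)$ with $b_i\ne0$. If the sign of $q$ is minus, then $m$ is even, because $[m+1]$ is invertible by (10). In case (H) we have $\phi_i=c_i\xi$.

Finally, for any character $\xi$ of $R_i$,
$$
g(z)=\prod_{k=0}^m\big(1-\xi(\alpha_j+k\alpha_i)\,z\big). \tag{12}
$$
Indeed, (8) says that $\gamma_k$ is the value of the rational function $\xi(\alpha_j)\,t^{k-1}(1-t^{m+2-k})/(1-t^k)$ at $t=\xi(\alpha_i)$. When $\xi(\alpha_i)=-1$ and $k$ is even, this is read from the coefficient of $\epsilon$ in (8). In all other cases it follows by applying $\xi$. Formula (12) is now the $q$-binomial theorem.

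If $R_i=\mathbb C$, then (8) is solvable for every $m$. In this case $m$ is therefore the least integer for which the product (12) vanishes at $z=r$.

### 3.4 Consistency of two functions

Let $i$ and $j$ be linked, and put $m=-a_{ij}$, $m'=-a_{ji}$. If $\dim R_j=2$, then $r$ is not a scalar. Indeed, $r^2e^{m'\alpha_j}$ is a scalar in $R_j$ by (10), while no positive power of $e^{\alpha_j}$ is.

If $i$ is of kind (H), then $1-pr$ is a nonzero nilpotent by (9), (12) and the minimality of $m$. So $j$ is of kind (D). If $i$ is of kind (Q), then $g$ has simple roots, so $r$ is semisimple and $j$ is not of kind (D). Consequently *an index of kind (Q) is linked only to indices of kind (Q).*

Let both indices be of kind (Q). We claim that *there are characters $\xi$ of $R_i$ and $\zeta$ of $R_j$ such that*
$$
\xi(\alpha_j)\,\zeta(\alpha_i)=\xi(\alpha_i)^{-m}=\zeta(\alpha_j)^{-m'}. \tag{13}
$$
For any pair of characters, (9) and (12) give
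$$\xi(\alpha_j)\,\zeta(\alpha_i)=\xi(\alpha_i)^{-k}=\zeta(\alpha_j)^{-k'},\qquad 0\le k\le m,\quad 0\le k'\le m' .$$
The integers $k,k'$ are unique, and they vanish simultaneously.

Suppose that $\dim R_i=2$. The pair $(\xi s_i,\zeta)$ gives $\xi(\alpha_i)^{m-k}=\zeta(\alpha_j)^{-l}$ with $l\ge0$. Hence $\zeta(\alpha_j)^{k'(m-k)+lk}=1$. It follows that $k'(m-k)=0$, so $k\in\{0,m\}$. Exactly one of the pairs $(\xi,\zeta)$ and $(\xi s_i,\zeta)$ has a nonzero exponent.

Suppose that $\dim R_i=1$. Then at most one $\zeta$ has $k\ne0$. This is trivial if $\dim R_j=1$, and otherwise it follows from the preceding paragraph with $i$ and $j$ exchanged. By the minimality of $m$, such a $\zeta$ exists and has $k=m$.

In both cases $k\in\{0,m\}$ for every pair, and $k=m$ for some pair. By symmetry $k'\in\{0,m'\}$. This proves (13). Direct substitution shows that $(\xi s_i,\zeta s_j)$ also satisfies (13).

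## 4 The general case of arbitrary rank

### 4.1 The form of the functions

By connectedness, either all indices are of kind (Q) or none is.

Suppose that all are. Fix a total order, compatible with multiplication, on the torsion-free abelian group $\mathbb C^\times/\{\text{roots of unity}\}$. For each $i$ take a character $\xi$ of $R_i$. Let $\chi(\alpha_i,\cdot)$ be that one of $\xi$ and $\xi s_i$ whose value at $\alpha_i$ is greater than $1$.

In (13), the values $\xi(\alpha_i)$ and $\zeta(\alpha_j)$ lie on the same side of $1$. So the chosen characters satisfy (13), that is, $\chi_{ij}\chi_{ji}=\chi_{ii}^{a_{ij}}$. The same equality holds for pairs which are not linked. It gives $\chi(\alpha_i,s_i\lambda)=\chi(\lambda,\alpha_i)^{-1}$, and we arrive at (2).

Suppose that no index is of kind (Q). Let $\chi(\alpha_i,\cdot)$ be the unique character of $R_i$. By Section 3.3 the functions have the shape shown in (3), with $\chi_{ii}=\pm1$ and with the stated conditions at odd indices. By (9) and (12), $\chi_{ij}\chi_{ji}$ is a power of $\chi_{ii}$ and also a power of $\chi_{jj}$. It equals $1$ if the pair is not linked.

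We have proved the following statement, which applies to infinite types as well.

*If $\phi$ is connected and non-nilpotent, $n\ge2$, and every ordered pair of generators satisfies a relation linear in the second one, then $\phi$ has the form (2) or (3). The only possible exception is that, in (3), $\chi_{ij}\chi_{ji}=-1$ for some linked odd indices.*

By Section 3.2 this applies whenever $N$ has polynomial growth. It remains to find the growth in the two families and to remove the exception.

### 4.2 The classical case

Let $\phi$ have the form (3). Let $\sigma$ be the bicharacter with $\sigma_{ij}=-1$ if $i$ and $j$ are both odd, and $\sigma_{ij}=1$ otherwise.

The usual twisting [11] reduces us to $\chi=\sigma$. Indeed, $\chi/\sigma$ is alternating, so it equals $\theta(\alpha,\beta)/\theta(\beta,\alpha)$ for some bicharacter $\theta$. Rescale each word by $\prod_{s<t}\theta(\alpha_{i_s},\alpha_{i_t})$. This carries the operators (4) for $\chi$ to those for $\sigma$, up to a nonzero factor in each degree. So the Hilbert series is unchanged.

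Put $h_i'=h_i$ for $i\in I_b$, and $h_i'=0$ otherwise. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the $Q$-graded contragredient Lie superalgebra [3] with
$$[e_i,f_j]=\delta_{ij}H_i,\qquad [H_i,e_j]=h_i'(\alpha_j)e_j,\qquad [H_i,f_j]=-h'_i(\alpha_j)f_j .$$
Here $e_i,f_i$ are odd exactly for odd $i$, and the $H_i$ are linearly independent. No nonzero element of $\mathfrak n_+$ commutes with all $f_i$, and symmetrically for $\mathfrak n_-$. All brackets in $U(\mathfrak g)$ are supercommutators.

We show that $N=U(\mathfrak n_+)$. Define $D_i'$ and $D_i''$ by (4) at $\lambda=0$, with $\phi_i$ replaced by $\sigma(\alpha_i,\cdot)$ and by $\sigma(\alpha_i,\cdot)h_i'$ respectively. These two operators have the same span as the $\partial_{i,\lambda}$, and
$$[u(e),f_i]=(D_i'u)(e)\,H_i+(D_i''u)(e).$$
By the Poincaré–Birkhoff–Witt theorem, the kernel of $T\to U(\mathfrak n_+)$ is stable under (4), so it lies in $J$.

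If the inclusion were strict, an element of least degree would give a nonzero homogeneous $u\in U(\mathfrak n_+)$ of positive degree with all $[u,f_i]=0$. Apply the ordinary co-product of $U(\mathfrak g)$ to $u$. Let $\sum u'_\nu\otimes u''_\nu$, with independent $u''_\nu$, be its nonzero component in which the first factor has the least positive total degree $d$. By coassociativity the $u'_\nu$ are primitive, so they lie in $\mathfrak n_+$.

Now take the bracket with $f_i\otimes1+1\otimes f_i$, and collect the terms whose first factor has degree $d-1$. We get $[u_\nu',f_i]=0$; for $d=1$ the extra term $1\otimes[u,f_i]$ vanishes. Thus $u_\nu'=0$, a contradiction.

It follows that $N$ has polynomial growth if and only if $\dim\mathfrak n_+<\infty$. Indeed, an infinite-dimensional $\mathfrak n_+$ is nonzero in every positive degree, which again gives the lower bound by partitions into distinct parts.

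Suppose that $\dim\mathfrak n_+<\infty$. For $i\in I_b$ the elements $e_i,f_i$, or their squares if $i$ is odd, generate a copy of $sl_2$. So the finite set of roots of $\mathfrak g$ is stable under $s_i$. The Weyl group of $A_{I_b}$ is therefore finite, and $A_{I_b}$ is of finite type [2, Proposition 4.9].

Conversely, let $A_{I_b}$ be of finite type. An even row occurs only at the short simple root of a component $B_l$, $l\ge1$. So the indices of $I_b$ define a direct sum $\mathfrak s$ of simple Lie algebras and superalgebras $osp(1|2l)$.

For $w\notin I_b$, let $V_w$ be the simple $\mathfrak s$-module with an even lowest vector $e_w$ of weight $H_i\mapsto a_{iw}$. These numbers are non-positive integers, and they are even for odd $i$. Hence $V_w$ is finite-dimensional [3]. Let $f_w\in V_w^*$ be the dual highest vector, and form
$$
\mathfrak s\ltimes\bigoplus_{w\notin I_b}\big(V_w\oplus V_w^*\oplus\mathbb CH_w\big), \tag{14}
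$$
where each summand is a Heisenberg superalgebra with centre $\mathbb CH_w$. This superalgebra has the generators and relations of $\mathfrak g$. The vectors of $V_w$ killed by all $f_i$, $i\in I_b$, are the multiples of $e_w$, and $[e_w,f_w]=H_w\ne0$. So (14) also has the non-degeneracy property of $\mathfrak g$, and it coincides with $\mathfrak g$. Thus $\dim\mathfrak n_+<\infty$.

We now remove the exception of Section 4.1. Let $i,j$ be linked odd indices, with $\chi_{ij}\chi_{ji}=\pm1$. For $l\in\{i,j\}$, the relations (1) give
$$[(X_l^+)^2,X_l^-]=-2b_l\,\chi(\alpha_l,\lambda)\,X_l^+\quad\text{on }V_\lambda,$$
and hence
$$[(X_l^+)^2,(X_l^-)^2]=2b_l\,\chi(2\alpha_l,\lambda)\,\big(b_lh_l(\lambda)+c_l\big).$$
So the squares satisfy (1) on the lattice spanned by $2\alpha_i$ and $2\alpha_j$. The new functions have the form (3), with no odd indices and with the same entries $a_{ij},a_{ji}\le-2$. This Cartan matrix is not of finite type, so the corresponding algebra $N'$ does not have polynomial growth.

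By the minimality property, applied to the representations (5), the subalgebra of $N$ generated by $x_i^2$ and $x_j^2$ maps onto $N'$. Hence $N$ does not have polynomial growth either.

### 4.3 The quantum case

Let $\phi$ have the form (2). Give $T$ the co-product for which the $x_i$ are primitive and
$$(u\otimes v)(u'\otimes v')=\chi(\deg v,\deg u')\,uu'\otimes vv' .$$
The graded dual $T^*$ is a quantum shuffle algebra. For $S\subset I$, let $\mathcal B_S$ be its subalgebra generated by the dual letters $x_i^*$, $i\in S$. This is the Nichols algebra of the matrix $(\chi_{ji})_{i,j\in S}$ [4].

We use the following known result ([4]; [6, Lemma 1.2]). Under the conditions in (2), $\mathcal B_S$ has polynomial growth if and only if $A_S$ is of finite type. In that case it is a twist of the positive part of a Drinfeld–Jimbo algebra. Its Hilbert series is then $P_S=\prod(1-e^\alpha)^{-1}$, taken over the positive roots of $A_S$.

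The two characters in (2) are distinct. So the span of the $\partial_{i,\lambda}$ is the span of the operators (4) built from $b_i\chi(\alpha_i,\cdot)$ and from $c_i\chi(\cdot,\alpha_i)^{-1}$ separately.

The operator built from $\chi(\alpha_i,\cdot)$ is the transpose of right multiplication by $x_i^*$. For a word $ux_iv$ of degree $\beta$ we have
$$\chi(\deg v,\alpha_i)^{-1}=\chi(\beta-\alpha_i,\alpha_i)^{-1}\,\chi(\deg u,\alpha_i).$$
So the operator built from $\chi(\cdot,\alpha_i)^{-1}$ is, in each degree, a nonzero multiple of the transpose of left multiplication by $x_i^*$.

The annihilator $J^\perp$ is the smallest graded subspace of $T^*$ which contains $1$ and is stable under the transposes of (4). Therefore
$$N^*=J^\perp=\mathcal B_{I_c}\,\mathcal B_{I_b}.$$
This space contains both factors and is a quotient of their tensor product. So it has polynomial growth exactly when $A_{I_b}$ and $A_{I_c}$ are both of finite type.

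To find the Hilbert series, we apply the decomposition (15) of Appendix I to the algebras $\mathcal B_S$. They are the case of $B$ in which all $R_i=\mathbb C$. It gives $\mathcal B_{I_c}=K\otimes\mathcal B_{I_b\cap I_c}$, where $K$ is killed by $\partial_i$ for $i\in I_b\cap I_c$. For reasons of degree, $K$ is then killed by $\partial_i$ for all $i\in I_b$. A second application of (15) gives $N^*=K\mathcal B_{I_b}\cong K\otimes\mathcal B_{I_b}$. The Hilbert series of $N$ is thus
$$P_{I_b}P_{I_c}/P_{I_b\cap I_c},$$
which is the product stated in the Introduction. This completes the proof of the theorem.

## 5 Outlook

The trigonometric form, obtained in [1] for $A_n$ from the selection rules, follows in every type from polynomial growth.

The answer is simplest for odd functions, $\phi_i(-\lambda)=-\phi_i(\lambda)$. Linear independence of exponential monomials then forces $\chi$ to be symmetric, with $c_i=-b_i$ in (2) and $c_i=0$ in (3). So $A$ itself is of finite type, and up to constant factors
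$$\phi_i=\varepsilon_i\sinh(\eta_ih_i)\ \text{ for all } i,\qquad\text{or}\qquad\phi_i=\varepsilon_ih_i\ \text{ for all } i.$$
Here the $\varepsilon_i:Q\to\{\pm1\}$ are characters, and $e^{2\eta_ia_{ij}}=e^{2\eta_ja_{ji}}$. Even the dependence of $\phi_i$ on the single element $h_i$, up to these signs, is a conclusion.

Without oddness there are further solutions. Besides the algebras (14), they include trigonometric ones whose diagram is not a Dynkin diagram. For example, take a simply laced cycle with four vertices, put $b_1=c_3=0$, and let the other constants be nonzero. Then $N$ has Gel'fand–Kirillov dimension $6+6-2=10$.

Non-nilpotence cannot be omitted. For $\lambda=t_1\alpha_1+t_2\alpha_2$ take
$$\phi_1=(-1)^{t_1}f(t_2),\qquad \phi_2=(-1)^{t_2}g(t_1),$$
with arbitrary $f$ and $g$. Then $x_1^2=x_2^2=0$, and $N$ has dimension at most two in each total degree.

Nor can the growth condition be replaced by the existence of one small representation. Take three commuting pairs of operators $a_k^+|n_k\rangle=|n_k+1\rangle$, $a_k|n_k\rangle=f_k(n_k)|n_k-1\rangle$, with $n_k\in\mathbb Z$ and arbitrary $f_k$. On the subspace $n_1+n_2+n_3=0$, the operators $X_i^+=a_i^+a_{i+1}$ and $X_i^-=a_ia_{i+1}^+$ satisfy (1) with
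$$\phi_i=f_i(n_i)f_{i+1}(n_{i+1}+1)-f_i(n_i+1)f_{i+1}(n_{i+1}).$$
All weight multiplicities are equal to one.

The nilpotent case contains the quantum algebras at roots of unity and the superalgebras with isotropic simple roots. It is not classified here. The first of the two examples above shows that its classification must involve functional parameters.

## Appendix I

We keep the notation of Section 3.2. For $S\subset I$, let $B_S$ be the subalgebra generated by the $R_l$, $l\in S$, and put $K_S=\bigcap_{l\in S}\ker\partial_l$. Multiplication gives an isomorphism
$$
K_S\otimes B_S\cong B. \tag{15}
$$
This is a known freeness property (compare [12]), and its proof is short.

Let $k\in K_S$ be homogeneous, and let $z\in R_l$. If $l\notin S$, then $zk\in K_S$. If $l\in S$, then $zk-kz^{\deg k}\in K_S$. So $K_SB_S$ is a left ideal containing $1$, and the map is onto.

Next, $\partial_l(kb)=k\,\partial_lb$ for $l\in S$. So the kernel of the map is stable under $1\otimes D$, where $D$ is such a $\partial_l$ followed by a functional on $R_l$. Given a nonzero element of the kernel, a suitable product of these operators, of length equal to its top degree in $B_S$, takes it to a nonzero element of $K_S\otimes1$. This is impossible, and (15) follows.

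We now prove the statement used in Section 3.2: *if $x^ay\in BR_i$, then $x^ay$ is a linear combination of the elements $x^tyx^{a-t}$ with $t<a$.*

Take $S=\{i\}$. Let $K_t$ be the part of $K_S$ of degree $t\alpha_i+\alpha_j$, and let $B_t$ be the part of $B$ of degree $t\alpha_i$. By (15),
$$B_{a\alpha_i+\alpha_j}=\bigoplus_{t=0}^aK_tB_{a-t}.$$
The intersection of this space with $BR_i$ is the sum of the terms with $t<a$. The *index* of a nonzero element is the largest $t$ for which its component is nonzero. It suffices to show that every $u\in N$ of this degree and of index $s$ is a combination of the $x^tyx^{a-t}$ with $t\le s$.

Write the top component of $u$ as $\sum_\nu k_\nu b_\nu$, with independent $k_\nu\in K_s$. Take the component of $\Delta u$ in $B_{a-s}\otimes B_{s\alpha_i+\alpha_j}$, and reduce its second factor modulo $BR_i$.

In $\Delta(k)\Delta(b)$, with $k\in K_t$ and $b\in B_{a-t}$, only the term $b\otimes1$ of $\Delta b$ survives this reduction. For $t<s$ its degree is too large. The result is therefore
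$$\sum_\nu b_\nu\otimes k_\nu^{(a-s)\alpha_i}.$$
The second factors are independent modulo $BR_i$, because $K_s\cap BR_i=0$ and the action of $Q$ preserves $BR_i$. By (6), every $b_\nu$ lies in $N$ and is thus a multiple of $x^{a-s}$. So the top component of $u$ is $kx^{a-s}$ for some $k\in K_s$.

Since $x^{a-s}\ne0$, some product of $a-s$ operators $\partial_{i,\lambda}$ takes $x^{a-s}$ to a nonzero constant. This product preserves $N$, and it sends the lower components of $u$ into $BR_i$. Hence $k$ is congruent modulo $BR_i$ to an element of $N$, and so to $c\,x^sy$ for some constant $c$. Then $u-c\,x^syx^{a-s}$ is zero or has smaller index. Induction on $s$ finishes the proof.

## References

[1] A. N. Leznov, *The Gel'fand-Tsetlin selection rules and representations of quantum algebras*, arXiv:solv-int/9804014 (1998).

[2] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

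[3] V. G. Kac, *Lie superalgebras*, Adv. Math. **26**, 8–96 (1977).

[4] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. **133**, 399–416 (1998).

[5] I. Heckenberger, *The Weyl groupoid of a Nichols algebra of diagonal type*, Invent. Math. **164**, 175–188 (2006).

[6] N. Andruskiewitsch and I. Angiono, *On Nichols algebras with generic braiding*, in: Modules and Comodules, Birkhäuser, 2008; arXiv:math/0703924.

[7] I. Angiono and A. García Iglesias, *Finite GK-dimensional Nichols algebras of diagonal type and finite root systems*, arXiv:2212.08169.

[8] S. P. Smith, *A class of algebras similar to the enveloping algebra of sl(2)*, Trans. Amer. Math. Soc. **322**, 285–314 (1990).

[9] Y. Bazlov and A. Berenstein, *Braided doubles and rational Cherednik algebras*, Adv. Math. **220**, 1466–1530 (2009); arXiv:0706.0243.

[10] N. Andruskiewitsch and H.-J. Schneider, *Pointed Hopf algebras*, in: New Directions in Hopf Algebras, MSRI Publ. **43**, 1–68 (2002).

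[11] M. Scheunert, *Generalized Lie algebras*, J. Math. Phys. **20**, 712–720 (1979).

[12] M. Graña, *A freeness theorem for Nichols algebras*, J. Algebra **231**, 235–257 (2000).
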